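\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\h}{\mathscr{H}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Sharp compactness results for closed minimal surfaces]{Sharp compactness results for closed minimal surfaces via an extra unstable direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if closed embedded minimal surfaces of bounded area and index in a closed three-manifold develop bubbles, then their index strictly exceeds the total index of the bubbles, and their limit is also a smooth limit of nondegenerate minimal surfaces of index one. Hence bubbling never occurs in index one and, when the metric is real analytic, never occurs at all.

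In positive scalar curvature this improves the compactness theorems of Ambrozio, Buzano, Carlotto and Sharp. In an orientable manifold, surfaces of index at most $j$ subconverge smoothly with multiplicity one if $\chi<6-2j$ and $2\leq j\leq 7$, or if $\chi<12-3j$ and $j\geq 8$. The same holds if their areas stay a definite amount above $8\pi j/\inf R_g$, for any $j\geq1$. We construct examples showing that the first and the last of these thresholds are optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $(N^3,g)$ be a closed smooth Riemannian manifold. Throughout, minimal surfaces in $N$ are closed, connected and embedded, and
\[
\mathfrak{M}(\Lambda,I):=\{M\subset N \text{ minimal}\ :\ \h^2(M)\leq\Lambda,\ \ind(M)\leq I\}.
\]
By work of Sharp \cite{Sha} and Buzano--Sharp \cite{BS}, a sequence $\{M_k\}$ in this set subconverges to a minimal surface $M$, with some multiplicity $m$, smoothly away from finitely many points. Blowing up at those points one finds finitely many \textsl{bubbles} $\Sigma_1,\ldots,\Sigma_J$, that is, complete, connected, embedded, non-flat minimal surfaces of finite total curvature in $\R^3$.

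Ambrozio, Buzano, Carlotto and Sharp \cite{ABCS} compared the topology and the index of $M_k$ with those of the bubbles. When $g$ has positive scalar curvature and $\ind(M_k)\leq j$, they obtained smooth subconvergence with multiplicity one provided that $\chi(M_k)<2-2j$ (for $j\leq4$) or $\chi(M_k)<6-3j$ (for $j\geq5$). If $N$ contains no minimal $\RP$, their thresholds are $4-2j$ and $9-3j$. We improve these results as follows.

\begin{thm}\label{thm:top}
Let $(N^3,g)$ be closed, with positive scalar curvature, and let $\{M_k\}$ be a sequence of minimal surfaces of index at most $j$. Assume that one of the following holds for all $k$:
\begin{enumerate}
\item $j\leq1$, and either $\chi(M_k)<2$ or $N$ contains no one-sided minimal $\RP$;
\item $N$ contains no two-sided minimal $\RP$ (for instance, $N$ is orientable) and
\[
\chi(M_k)<\begin{cases}6-2j&\text{if }2\leq j\leq7,\\ 12-3j&\text{if }j\geq8;\end{cases}
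\]
\item $\chi(M_k)<4-2j$ with $2\leq j\leq5$, or $\chi(M_k)<9-3j$ with $j\geq6$.
\end{enumerate}
Then a subsequence converges smoothly, with multiplicity one, to a minimal surface of index at most $j$.
\end{thm}

The gain comes from the following theorem, which requires no curvature assumption. It is proved in \cite{ABCS} that the total index of the bubbles is at most $\liminf\ind(M_k)$. It turns out that equality is impossible, and that bubbling forces the metric to be very degenerate.

\begin{thm}\label{thm:struct}
Let $(N^3,g)$ be closed and let $\{M_k\}\subset\mathfrak{M}(\Lambda,I)$ converge to $M$ with bubbles $\Sigma_1,\ldots,\Sigma_J$, where $J\geq1$. Then:
\begin{enumerate}
\item $\ind(M_k)\geq1+\sum_{\ell=1}^J\ind(\Sigma_\ell)$ for all large $k$;
\item $M_k\cap M=\emptyset$ for all large $k$;
\item there is a sequence of two-sided minimal surfaces of index one and nullity zero that converges smoothly to $M$, with multiplicity one if $M$ is two-sided and two otherwise;
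\item the metric $g$ is not real analytic.
\end{enumerate}
\end{thm}

In two cases, therefore, no hypothesis on the topology is needed to exclude bubbling.

\begin{cor}\label{cor:analytic}
Let $(N^3,g)$ be closed, and suppose that $I\leq1$ or that $g$ is real analytic. Then every sequence in $\mathfrak{M}(\Lambda,I)$ has a subsequence converging smoothly everywhere, either with multiplicity one, or with multiplicity two to a one-sided surface.

In particular, for a metric of positive scalar curvature on $S^3$, the class of all minimal surfaces of index at most one is compact under smooth multiplicity one convergence. If the metric is also analytic, the same is true of the class of minimal surfaces of index at most $j$, for every $j$.
\end{cor}

Thus the degeneration of index one spheres through a catenoidal neck, which is left as a possibility in \cite[Corollary 7]{ABCS}, does not occur. We also lower the area threshold $8\pi(1+j)/\rho$ of \cite[Theorem 8]{ABCS}.

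\begin{thm}\label{thm:area}
Let $(N^3,g)$ be closed, with scalar curvature at least $\rho>0$, and let $\{M_k\}$ be a sequence of minimal surfaces of index at most $j$, where $j\geq1$. If
\[
\limsup_{k\to\infty}\h^2(M_k)>\frac{8\pi j}{\rho},
\]
then a subsequence converges smoothly, with multiplicity one, to a minimal surface of index at most $j$.
\end{thm}

For metrics that are merely smooth, bubbling does occur, and with the least index that Theorem \ref{thm:struct} allows.

\begin{thm}\label{thm:ex}
Let $S$ be $S^2$ or $\RP$ with curvature one, let $(N^3,g_*)$ contain an open set isometric to $S\times(-1,1)$, and let $j\geq2$. Suppose that
\[
\text{\rm(A)}\quad m=2,\qquad\text{or}\qquad\text{\rm(B)}\quad m=j\ \text{ and }\ S=S^2.
\]
Then every $C^\infty$ neighbourhood of $g_*$ contains a smooth metric admitting minimal surfaces $M_k$ of index at most $j$ that converge with multiplicity $m$ to $S\times\{0\}$, have $j-1$ catenoidal necks, and satisfy
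\[
\chi(M_k)=m\chi(S)-2(j-1),\qquad \h^2(M_k)\to m\,\h^2(S).
\]
\end{thm}

\begin{rmk}
By the connected sum construction of \cite{GL}, a closed three-manifold of positive scalar curvature also carries such a metric containing $S^2\times(-1,1)$. So, by (A), the threshold $6-2j$ in Theorem \ref{thm:top} is optimal on each orientable manifold of this kind. Likewise $4-2j$ is optimal on $\RP\times S^1$. Applying (B) to $S^2\times S^1$ shows that the constant $8\pi j$ in Theorem \ref{thm:area} is optimal for every $j\geq2$. For $j=1$ its optimality, and the need for a hypothesis in Theorem \ref{thm:top}(1), are shown by the slices of $(S^2\times S^1)/\pm$, as in \cite[Remark 2]{ABCS}.
\end{rmk}

\begin{rmk}
We do not determine the optimal threshold in Theorem \ref{thm:top}(2) for $j\geq8$, which lies between $12-3j$ and $6-2j$, nor the one in (3) for $j\geq6$. Our proof gives $6-2j$ and $4-2j$ for all $j\geq2$ if every bubble of genus $\gamma$ with $b$ ends has index at least $\gamma+b-1$. This holds for the catenoid, for the Costa--Hoffman--Meeks surfaces \cite{Nay,Mor} and for the deformations of Costa's surface \cite{Mat}, but we do not know it in general.
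\end{rmk}

The idea behind Theorem \ref{thm:struct} is that necks pull the sheets of $M_k$ together, so the ambient geometry has to push them apart. If $M_k$ has thickness $h$, the force required is so large that moving \textsl{all} sheets in the same direction has second variation at most $-c/|\log h|$. This variation interacts with the bubbles only to order $h$, so it counts as an additional unstable direction.

The closest earlier work we know of is that of Wang and Zhou \cite{WZ}. In certain explicit metrics, they use a logarithmic height estimate to exclude minimal hypersurfaces of index at most two, and of area at most twice that of a degenerate stable sphere, near the double of that sphere. The same logarithm drives the catenoid estimate of Ketover, Marques and Neves \cite{KMN}. Our Lemma \ref{lem:tilt} is a version of the height bounds of Menne \cite{Men} and Brena--Decio--De Lellis \cite{BDD}. The surfaces in Theorem \ref{thm:ex} are doublings in the sense of Kapouleas, or stacks like the spheres found by Bettiol and Piccione \cite{BP} in a varying family of ellipsoids. Here the metric is fixed, and is designed so that no gluing theorem is needed. Lastly, Caniato \cite{Can} has recently bounded genus and area linearly in terms of the index in positive scalar curvature. His constants depend on the metric, and those results are complementary to ours.

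\section{Some preliminary results}\label{sec:prelim}

We first collect what we use from the literature. If $M$ is two-sided we set $\hat M=M$. Otherwise $\hat M$ denotes its two-sided double cover, regarded as the central surface of the corresponding double cover of a tubular neighbourhood of $M$. The symbol $Q$ stands for the second variation of area, acting on normal vector fields.

\begin{thm}[\cite{Sha,BS}, and Section 2 of \cite{ABCS}]\label{thm:known}
Any sequence $\{M_k\}\subset\mathfrak{M}(\Lambda,I)$ has a subsequence converging to some $M\in\mathfrak{M}(\Lambda,I)$, in the Hausdorff sense and as varifolds with multiplicity $m$. The convergence is smooth and graphical off a finite set, which is empty if and only if the number $J$ of bubbles is zero. Moreover:
\begin{enumerate}
\item Each bubble $\Sigma_\ell$ is the smooth multiplicity one limit of the blow-ups of $M_k$ at points $p_k^\ell$ and scales $r_k^\ell\to0$. For every $R$, the balls $B_{Rr^\ell_k}(p^\ell_k)$ are pairwise disjoint when $k$ is large.
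\item If $J\geq1$ then $m\geq2$, and if $m\geq2$ then $\hat M$ is stable.
\item If $\Sigma_\ell$ has genus $\gamma_\ell$ and $b_\ell$ ends, then for large $k$
\[
\chi(M_k)=m\chi(M)-2\sum_\ell(\gamma_\ell+b_\ell-1).
\]
\item If $M$ is two-sided then $m\leq1+\sum_\ell(b_\ell-1)$. If $M$ is one-sided and the preimage of $M_k$ in the double cover is disconnected, then $m/2\leq1+\sum_\ell(b_\ell-1)$.
\item If $m\geq2$ and the scalar curvature is at least $\rho>0$, then $\h^2(\hat M)\leq8\pi/\rho$. Furthermore, either $\hat M\simeq S^2$ or $M$ is a two-sided $\RP$.
\end{enumerate}
\end{thm}

In positive scalar curvature an index bound implies an area bound, by Chodosh--Ketover--Maximo \cite[Theorem 1.3]{CKM}. Every bubble is unstable and has at least two ends, and one with two ends is a catenoid \cite{Sch}, which has index one. Finally, Chodosh and Maximo \cite[Corollary 1.2]{CM} proved that
\begin{equation}\label{eq:CM}
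3\ind(\Sigma_\ell)\geq2\gamma_\ell+4b_\ell-5.
\end{equation}

For the rest of this section, $S$ is a closed, connected, two-sided, stable minimal surface in a Riemannian three-manifold. The following foliation is well known; compare \cite{BBN}, and \cite{SS} for the analytic case.

\begin{lem}\label{lem:fol}
A neighbourhood of $S$ can be identified with $S\times(-\varepsilon,\varepsilon)$ so that $S=S\times\{0\}$, the metric is $g=\phi^2dt^2+g_t$ with $\phi>0$, and each leaf $S_t=S\times\{t\}$ has constant mean curvature $H(t)=\dv(\phi^{-1}\partial_t)$. Moreover:
\begin{enumerate}
\item $H(0)=0$ and $H'(0)\geq0$;
\item if $H(s)=0$ and $H'(s)<0$, then $S_s$ has index one and nullity zero;
\item if $g$ is real analytic then so is $H$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal L_t=\Delta+|A|^2+\mathrm{Ric}(\nu,\nu)$ denote the Jacobi operator of $S_t$. Let $0\leq\lambda_1<\lambda_2$ be the lowest eigenvalues of $-\mathcal L_0$, and let $\varphi>0$ be a first eigenfunction. Writing $\mathcal H(w)$ for the mean curvature of the normal graph of $w$, consider the map
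\[
C^{2,\alpha}(S)\times\R\ni(w,c)\longmapsto\Big(\mathcal H(w)-c,\int_Sw\varphi\Big)\in C^{0,\alpha}(S)\times\R .
\]
Its differential at the origin is Fredholm of index zero. It is also injective: if $-\mathcal L_0v=c$ and $\int v\varphi=0$, then pairing with $\varphi$ gives $c=0$, and so $v=0$ because $\lambda_2>0$. Let $(w_t,H(t))$ be the local preimage of $(0,t)$.

The function $v=\partial_tw_t|_{t=0}$ satisfies $-\mathcal L_0v=H'(0)$ and $\int v\varphi=1$. Hence $H'(0)\int\varphi=\lambda_1\geq0$. If $\lambda_1=0$ then $v$ is a positive multiple of $\varphi$, and if $\lambda_1>0$ then $v>0$ by the maximum principle. So the graphs foliate a neighbourhood of $S$, and we take coordinates along their orthogonal trajectories.

Since $-\mathcal L_s\phi=H'(s)$, a leaf as in (2) is unstable. Its second eigenvalue is positive by continuity, if $\varepsilon$ is small. Finally, if $g$ is analytic then so is $S$, by elliptic regularity. The map above is then analytic, and (3) follows from the analytic inverse function theorem.
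\end{proof}

Fix $\Lambda>0$. Below, $\Gamma\subset\{|t|<\delta\}$ is a closed, connected, embedded minimal surface of area at most $\Lambda$ which is \textsl{not a leaf}. The number $\delta$ is small. It and the positive constants $c,C$ depend only on $\Lambda$ and on the metric near $S$. The monotonicity formula gives $\h^2(\Gamma)\geq c$. Put
\[
Z=\partial_t,\qquad e=\phi^{-2}|Z^\top|^2=\phi^2|\nabla^\Gamma t|^2,\qquad E=\int_\Gamma e,\qquad h=\max_\Gamma t-\min_\Gamma t\in(0,2\delta).
\]
The next lemma is where we use that $\Gamma$ is connected and two-dimensional.

\begin{lem}\label{lem:tilt}
$E\geq c\,h^2/|\log h|$.
\end{lem}

\begin{proof}
After embedding the neighbourhood isometrically in a Euclidean space, the Michael--Simon inequality \cite{MS} gives $\|w\|_{L^2}\leq C\int_\Gamma(|\nabla w|+|w|)$ for Lipschitz $w$. Hence there is a constant $\varepsilon_0\in(0,\h^2(\Gamma))$, independent of $\Gamma$, such that
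\begin{equation}\label{eq:sob}
\|w\|_{L^2}\leq C\|\nabla w\|_{L^1}\qquad\text{whenever }\h^2(\{w\neq0\})\leq\varepsilon_0 .
\end{equation}
Split the interval $t(\Gamma)$ into $\lceil\Lambda/\varepsilon_0\rceil$ equal parts, of length $2d\geq ch$. For one of them, with midpoint $t_0$, the function $w=(d-|t-t_0|)_+$ satisfies $\h^2(\{w>0\})\leq\varepsilon_0$. As $\Gamma$ is connected, it contains a point where $t=t_0$. Monotonicity at that point gives $\h^2(\{w\geq d/2\})\geq cd^2$.

Set $s_0=0$ and, for $i\geq1$, $s_i=\sup\{s\geq0:\h^2(\{w\geq s\})\geq2^{-i}\varepsilon_0\}$. Then
\[
\h^2(\{w>s_i\})\leq2^{-i}\varepsilon_0\leq\h^2(\{w\geq s_i\}),
\]
and $s_K\geq d/2$ for some $K\leq C|\log h|$. Apply \eqref{eq:sob} and H\"older's inequality to the function $w_i=\min\{(w-s_i)_+,s_{i+1}-s_i\}$. We get
\[
(s_{i+1}-s_i)(2^{-i-1}\varepsilon_0)^{1/2}\leq C(2^{-i}\varepsilon_0)^{1/2}\|\nabla w_i\|_{L^2}.
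\]
Since $\sum_i\|\nabla w_i\|^2_{L^2}\leq\|\nabla w\|_{L^2}^2\leq CE$, summing over $i<K$ yields $d/2\leq C(KE)^{1/2}$.
\end{proof}

We come to the key estimate. Note that no index bound is assumed.

\begin{prop}\label{pro:key}
If $\delta$ is small enough, then:
\begin{enumerate}
\item $\Gamma\cap S=\emptyset$, and there is $s\neq0$ with $H(s)=0$, $H'(s)<0$ and $|t-s|\leq2h$ on $\Gamma$;
\item $Q(Z^\perp,Z^\perp)\leq-c/|\log h|$;
\item $|Q(Z^\perp,W)|\leq C\int_\Gamma(|W|+|\nabla W|)$ for every normal field $W$ along $\Gamma$, where $\nabla$ is the ambient connection.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Phi_\sigma(x,t)=(x,t+\sigma)$ be the flow of $Z$. A tangent plane of $\Gamma$ has an orthonormal basis of the form $v_1$, $\sqrt{1-e}\,v_2\pm\sqrt e\,\phi^{-1}Z$, where $v_1,v_2$ are orthonormal and tangent to the leaf. The map $d\Phi_\sigma$ preserves the orthogonal splitting into leaf and $t$ directions. So the Jacobian of $\Phi_\sigma|_\Gamma$ is
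\[
\mathcal J=\big((1-e)\mathcal J_0^2+e\mathcal J_1^2\big)^{1/2},
\]
where $\mathcal J_0$ is the Jacobian along the leaf and $\mathcal J_1=\phi^{-1}|d\Phi_\sigma v_1||d\Phi_\sigma Z|$. Both equal $1$ at $\sigma=0$ and have bounded $\sigma$-derivatives. Hence the first two derivatives of $\mathcal J$ and $\mathcal J_0$ at $\sigma=0$ differ by $O(e)$. As $\partial_\sigma\log\mathcal J_0=(\phi H)\circ\Phi_\sigma$, we obtain
\begin{equation}\label{eq:var}
\dv_\Gamma Z=\phi H(t)+O(e),\qquad Q(Z^\perp,Z^\perp)=\int_\Gamma\big(\phi H'(t)+O(|H(t)|+e)\big).
\end{equation}

Define $\bar t$ by $\int_\Gamma\phi\,(t-\bar t)=0$, and let $D=\int_\Gamma\phi\,(t-\bar t)^2$, so that $0<D\leq Ch^2$. On $\Gamma$ we have
\[
H(t)=H(\bar t)+H'(\bar t)(t-\bar t)+O((t-\bar t)^2),\qquad \dv_\Gamma((t-\bar t)Z)=(t-\bar t)\dv_\Gamma Z+e .
\]
Using the stationarity of $\Gamma$ with the fields $(t-\bar t)Z$ and $Z$, we find
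\begin{equation}\label{eq:bal}
(1+O(h))E=(-H'(\bar t)+O(h))D,\qquad H(\bar t)\int_\Gamma\phi=O(D+E).
\end{equation}
The first identity gives $E\leq Ch^2$, and then the second gives $|H(\bar t)|\leq Ch^2$. By the first identity and Lemma \ref{lem:tilt},
\[
-H'(\bar t)\geq\frac{E}{2D}-Ch\geq\frac{c}{|\log h|}-Ch .
\]
Since $h|\log h|$ is small, we conclude that
\begin{equation}\label{eq:Hprime}
H'\leq-\frac c{|\log h|}\qquad\text{on }[\bar t-h,\bar t+h].
\end{equation}
This interval contains $t(\Gamma)$. It does not contain $0$, because $H'(0)\geq0$. It contains a zero $s$ of $H$, because $|H(\bar t)|\leq Ch^2<ch/|\log h|$. This proves (1).

On $\Gamma$ we now have $|H(t)|\leq Ch$. So \eqref{eq:var} and \eqref{eq:Hprime} give $Q(Z^\perp,Z^\perp)\leq-c/|\log h|+Ch$, which proves (2).

For (3), let $\Gamma_\tau$ be a variation of $\Gamma$ with velocity $W$. Since $\Gamma$ is critical for the area,
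\[
Q(Z^\perp,W)=\partial_\tau\partial_\sigma\big|_{0}\,\h^2(\Phi_\sigma\Gamma_\tau)=\partial_\tau\big|_0\int_{\Gamma_\tau}\dv_{\Gamma_\tau}Z .
\]
The integrand is a fixed smooth function of the point and the tangent plane, and the estimate follows.
\end{proof}

\section{Compactness theorems}\label{sec:comp}

We begin by proving Theorem \ref{thm:struct}.

\begin{proof}
The surface $S=\hat M$ is stable, so Section \ref{sec:prelim} applies to it. For large $k$, let $\Gamma_k=M_k$ if $M$ is two-sided, and otherwise let $\Gamma_k$ be a component of the preimage of $M_k$ in the double cover. The area of $\Gamma_k$ is at most $2\Lambda$, and $\max_{\Gamma_k}|t|\to0$. The curvature of $\Gamma_k$ blows up, so it is not a leaf. We may thus apply Proposition \ref{pro:key}, with thickness $h_k\to0$.

It follows that $\Gamma_k$ lies strictly on one side of $\hat M$, which proves (2). If $M$ is one-sided, the deck transformation exchanges the two sides of $\hat M$, so the covering map is injective on each side. In either case, we may identify $\Gamma_k$ with $M_k$.

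The proposition also provides $s_k\to0$ with $s_k\neq0$, $H(s_k)=0$ and $H'(s_k)<0$. By Lemma \ref{lem:fol}, the leaves $S_{s_k}$ (or their images in $N$) are the surfaces required in (3). An analytic function vanishing at every $s_k$ vanishes identically, so $H$ is not analytic, and (4) follows.

It remains to prove (1). On each $\Sigma_\ell$, choose a space of compactly supported functions of dimension $\ind(\Sigma_\ell)$ on which the second variation is negative definite. Fix a norm $\|\cdot\|$ on the direct sum of these spaces. By Theorem \ref{thm:known}(1), we can transplant these functions to $M_k$ and multiply them by the unit normal. This gives a space of normal fields $W$ of dimension $\sum_\ell\ind(\Sigma_\ell)$, supported in the disjoint balls $B_{Rr_k^\ell}(p_k^\ell)$. The second variation of a surface is scale invariant, so for large $k$
\[
Q(W,W)\leq-c\|W\|^2,\qquad\int_{M_k}(|W|+|\nabla W|)\leq C\|W\|\max_\ell r^\ell_k .
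\]
Under the blow-up defining $\Sigma_\ell$, the functions $(t-t(p_k^\ell))/r_k^\ell$ subconverge to a nonzero linear function. This function is not constant on $\Sigma_\ell$, which is not flat. Hence $r_k^\ell\leq Ch_k$. By Proposition \ref{pro:key}, for every $\lambda\in\R$,
\[
Q(\lambda Z^\perp+W,\lambda Z^\perp+W)\leq-\frac{c\lambda^2}{|\log h_k|}+Ch_k|\lambda|\|W\|-c\|W\|^2 .
\]
Since $h_k^2|\log h_k|\to0$, the right-hand side is negative definite in $(\lambda,W)$ for large $k$.
\end{proof}

We record a consequence. Suppose that $J\geq1$, and set $\hat m=m$ if $M$ is two-sided and $\hat m=m/2$ otherwise. In the one-sided case the preimage of $M_k$ has two components, one on each side of $\hat M$, and each carries half of the $m$ sheets. So in both cases $\Gamma_k\to\hat m\hat M$. The monotonicity formula then gives $b_\ell\leq\hat m$. Together with Theorem \ref{thm:known}, this yields
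\begin{equation}\label{eq:hat}
\chi(M_k)=\hat m\chi(\hat M)-2\sum_\ell(\gamma_\ell+b_\ell-1),\qquad\max_\ell b_\ell\leq\hat m\leq1+\sum_\ell(b_\ell-1).
\end{equation}

If instead $J=0$, then $M_k$ is a connected $m$-sheeted graph over $M$. Ordering the sheets by height shows that $m=1$, or else $m=2$ and $M$ is one-sided.

Corollary \ref{cor:analytic} is now immediate. Indeed, Theorem \ref{thm:struct} forces $J=0$ under its hypotheses. On $S^3$ there are no one-sided surfaces, and the area bound is supplied by \cite{CKM}. Next we prove Theorem \ref{thm:top}.

\begin{proof}
By \cite{CKM} the areas are bounded, so we may pass to a subsequence as in Theorem \ref{thm:known}. Suppose, for a contradiction, that $m\geq2$. Then $\chi(\hat M)\in\{1,2\}$, and $\chi(\hat M)=2$ under hypothesis (2). We distinguish three cases.

\medskip
\fbox{Case 1: $J=0$.}\ Here $m=2$ and $M$ is a one-sided $\RP$, so $\chi(M_k)=2$. Each of the hypotheses excludes this.

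\medskip
\fbox{Case 2: $J\geq1$, and only catenoids occur.}\ Theorem \ref{thm:struct} gives $J\leq j-1$, so $j\geq2$. By \eqref{eq:hat},
\[
\chi(M_k)\geq2\chi(\hat M)-2(j-1).
\]
This is at least $4-2j$, and equals $6-2j$ under hypothesis (2). For $j\geq6$ we have $4-2j\geq9-3j$ and $6-2j\geq12-3j$. So we reach a contradiction for all $j$.

\medskip
\fbox{Case 3: some bubble has at least three ends.}\ Again $j\geq2$, and now $\hat m\geq3$. By \eqref{eq:CM},
\[
2(\gamma_\ell+b_\ell-1)\leq3\ind(\Sigma_\ell)-(2b_\ell-3).
\]
The term $2b_\ell-3$ is always positive, and is at least $3$ for some $\ell$. So \eqref{eq:hat} and Theorem \ref{thm:struct} give
\[
\chi(M_k)\geq3\chi(\hat M)-3(j-1)+3 .
\]
This is at least $9-3j$, which is at least $4-2j$ when $j\leq5$, so (3) fails. Under hypothesis (2) we get $\chi(M_k)\geq12-3j$, which settles $j\geq8$. If $j\leq7$ then $12-3j\geq5-2j$. Since $\chi(M_k)$ is even by \eqref{eq:hat}, it follows that $\chi(M_k)\geq6-2j$, a contradiction.
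\end{proof}

We close the section with the proof of Theorem \ref{thm:area}.

\begin{proof}
Pass to a subsequence that converges as in Theorem \ref{thm:known} and whose areas tend to a limit greater than $8\pi j/\rho$. Suppose that $m\geq2$. If $J=0$, this limit is $\h^2(\hat M)\leq8\pi/\rho$, a contradiction. If $J\geq1$, then \eqref{eq:CM} gives
\[
b_\ell-1\leq\tfrac14(3\ind(\Sigma_\ell)+1)\leq\ind(\Sigma_\ell).
\]
By \eqref{eq:hat} and Theorem \ref{thm:struct}, $\hat m\leq1+\sum_\ell\ind(\Sigma_\ell)\leq j$. The limit of the areas is then $\hat m\,\h^2(\hat M)\leq8\pi j/\rho$, again a contradiction.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:ex}

In this section we prove Theorem \ref{thm:ex}. The surfaces will have $m$ sheets, and consecutive sheets will be joined by $n$ necks. Here $n=j-1$ in case (A) and $n=1$ in case (B), so that there are $j-1$ necks in all.

Mark $n$ points of $S$ in case (A), and the two poles in case (B). Choose a smooth function $\phi$ on $S$, as close to $1$ in $C^\infty$ as we wish, and rotationally symmetric in case (B). We require that $\phi=1+\kappa r^2$, with $\kappa>0$, in polar coordinates $(r,\vartheta)$ near each marked point. On $S\times\R$ consider the metric $g_0=g_S+\phi^2dt^2$, whose slices are totally geodesic. The graph of a function $u$ has area element $\mathsf W=(1+\phi^2|\nabla u|^2)^{1/2}$.

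Near a marked point, put $a(r)=\phi\sin r$, and regard $p=\phi a'$ and $q=\phi^3/a'$ as functions of $a$. Then $p=1+(4\kappa-\frac12)a^2+O(a^4)$ and $q=1+\frac12a^2+O(a^4)$, so that
\[
\mathcal V:=q-p+a\,\frac{dp}{da}=4\kappa a^2+O(a^4).
\]
Fix a small $r_0$ such that the discs of radius $2r_0$ about the marked points are disjoint, and on them $\phi=1+\kappa r^2$, $\mathcal V\geq\kappa a^2$ and $|p-1|\leq1/100$. Let $a_0=a(r_0)$, and let $\Omega$ be $S$ minus the open discs of radius $r_0$.

For small $\tau>0$, define the \textsl{neck} $\cC_\tau$ by
\[
a=\tau\cosh s,\qquad t=\tau\int_0^s\frac{d\sigma}{p(\tau\cosh\sigma)},\qquad|s|\leq s_0,\quad\text{where }\tau\cosh s_0=a_0 .
\]
Its two halves are the graphs of $\pm u_\tau(r)$, with $\mathsf W=|\coth s|$ and constant flux $\phi^2u_\tau'\sin r/\mathsf W=\tau$. Thus $\cC_\tau$ is minimal, and after rescaling by $1/\tau$ it converges to a catenoid. The same formulas define $u_\tau$ up to $r=2r_0$.

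The height $G(\tau)=2u_\tau(r_0)$ of the neck satisfies $G/\tau=2|\log\tau|+O(1)$ and
\[
\frac G\tau-G'=\frac{2\coth s_0}{p(a_0)}-2\int_0^{s_0}a\,\frac{d(1/p)}{da}\,ds\in[1,3].
\]
Indeed, the last integral is $O(a_0^2)$, and we may take $r_0$ small. Therefore
\begin{equation}\label{eq:gap}
\frac1{G'(\tau)}\geq\frac\tau{G(\tau)}+\frac c{|\log\tau|^2}.
\end{equation}

Let $T=\tanh s$. A vertical displacement $w\,\partial_t$ of $\cC_\tau$ has normal component $\phi\psi$, where $\psi=Tw$. The second variation of $\int\mathsf W$ is $\iint T^2(pw_s^2+qw_\vartheta^2)\,ds\,d\vartheta$. After an integration by parts, this becomes
\[
Q_\tau(\psi)=\iint\Big(p\psi_s^2+q\psi_\vartheta^2+\frac{(pT_s)_s}T\psi^2\Big)ds\,d\vartheta-\int\Big[p\frac{T_s}T\psi^2\Big]_{-s_0}^{s_0}d\vartheta .
\]
The coefficients here are smooth across the waist $s=0$, so $Q_\tau$ is defined for all smooth $\psi$. We write $[w]$ for the mean of $w$ on the top boundary circle minus its mean on the bottom one.

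\begin{lem}\label{lem:neck}
For small $\tau$, there is a hyperplane of $C^\infty(\cC_\tau)$ on which
\[
Q_\tau(\psi)\geq2\pi[w]^2/G'(\tau).
\]
\end{lem}

\begin{proof}
Expand $\psi$ in a Fourier series in $\vartheta$. We claim that all nonzero modes contribute nonnegatively. Since $q>0$, it suffices to treat the first mode. Write its coefficient as $v(s)/\cosh s$. A computation using $p_s\coth s=a\,dp/da$ shows that the half $s\geq0$ contributes a positive multiple of
\[
\int_0^{s_0}a^{-2}(pv_s^2+\mathcal Vv^2)\,ds-a_0^{-2}p(a_0)\coth s_0\;v(s_0)^2 ,
\]
and the other half is symmetric. We may assume $v(s_0)=1$, and then the subtracted term is at most $1.1\,a_0^{-2}$. If $v\geq1/10$ throughout, the integral is at least $\kappa s_0/100$, which tends to infinity as $\tau\to0$. Otherwise, since $\int_0^{s_0}a^2ds\to a_0^2/2$, the Cauchy--Schwarz inequality gives
\[
\int_0^{s_0}a^{-2}pv_s^2\,ds\geq\Big(\frac9{10}\Big)^2\Big(\int_0^{s_0}\frac{a^2}p\,ds\Big)^{-1}\geq1.5\,a_0^{-2}.
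\]
The claim follows.

Now consider the zero mode. Translating the neck vertically and varying $\tau$ produces the smooth Jacobi fields with $w=\alpha\pm\beta\,\partial_\tau u_\tau$ on the two halves. They attain arbitrary boundary values, because $[w]=\beta G'$ and $G'>0$. Differentiating the flux gives $pT^2w_s=\beta$. Hence $Q_\tau=2\pi\beta[w]=2\pi[w]^2/G'$ on these fields.

Any zero mode is the $Q_\tau$-orthogonal sum of such a field and a function vanishing at $\pm s_0$. The Jacobi field $\psi=T$ has only one zero, so by Sturm comparison the second Dirichlet eigenvalue is positive. One linear condition therefore makes the contribution of the second summand nonnegative.
\end{proof}

We can now prove Theorem \ref{thm:ex}.

\begin{proof}
Set $L=|\log\tau|$. The form $P(\xi)=\sum_{i<m}(\xi_{i+1}-\xi_i)^2$ on $\R^m$ has simple eigenvalues. The lowest is $0$, with eigenvector $\mathbf 1=(1,\ldots,1)$. The next is $\mu_2=2-2\cos(\pi/m)$, with a strictly increasing eigenvector $y$.

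\medskip
\fbox{Step 1: a model surface.}\ For small $\tau$ we construct a minimal surface $M^\tau$ for a metric
\begin{equation}\label{eq:metric}
\big(1+\tfrac12V(x)(t^2-\omega(x))\big)g_0 .
\end{equation}
Here $V$ is supported in the interior of $\Omega$, and $V=O(1/L)$ and $\omega=O(\tau^2L^2)$ in every $C^k(\Omega)$ norm. Over $\Omega$, the surface will consist of graphs $u_1<\dots<u_m$. Over the discs, it will consist of horizontal discs and of $j-1$ translated necks $\cC$, with parameters $\tau_\cC$ comparable to $\tau$. Moreover, for a suitable normalization of $y$,
\begin{equation}\label{eq:model}
u_i=\tau Ly_i+O(\tau)\ \text{ in }C^1(\Omega),\qquad L\int_\Omega V\to-\pi n\mu_2 .
\end{equation}

In case (A), note that $u_\tau=\tau L+O(\tau)$ in every $C^k$ norm for $r_0\leq r\leq2r_0$. Using a fixed cut-off, choose $u=\tau L+O(\tau)$ on $\Omega$ that equals $u_\tau$ for $r\leq3r_0/2$. Put
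\[
\omega=u^2,\qquad V=\frac{\dv(\phi^2\nabla u/\mathsf W)}{u\mathsf W}.
\]
The definition of $V$ is precisely the minimal surface equation for the graphs of $\pm u$ in the metric \eqref{eq:metric}. Joining these graphs by a copy of $\cC_\tau$ at each marked point gives $M^\tau$. The divergence theorem gives $\int_\Omega Vu\mathsf W=-2\pi n\tau$, so \eqref{eq:model} holds with $y=(-1,1)$.

In case (B), fix a rotationally symmetric function $\eta\geq0$, supported in the interior of the band $\Omega$, with $\int\eta=\pi$. For $\alpha$ near $\pi/m$, set
\[
\mu=2-2\cos\alpha,\qquad V=-\mu\eta/L,\qquad\omega=0 .
\]
A rotationally symmetric graph is minimal when its flux $F=(1+\frac12Vu^2)\phi^2u'\sin r/\mathsf W$ satisfies $F'=Vu\mathsf W\sin r$, where $r$ increases in the direction in which we cross $\Omega$.

Start at one pole with a horizontal disc at height $-\tau L\cos(\alpha/2)$, and solve this equation across $\Omega$. We arrive with some flux $\tau_1>0$. Continue upwards through a translate of $\cC_{\tau_1}$, and cross $\Omega$ in the opposite direction, arriving with flux $\tau_2$. Repeat until $m$ sheets have been formed.

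Each crossing changes the height by $O(\tau)$. Write $\tau L\tilde y_i$ for the initial height of the $i$-th sheet, and $\tau_i=\tau z_i$. As long as $z_i$ is bounded below by a positive constant, we have
\[
z_0=0,\qquad z_i=z_{i-1}-\tfrac12\mu\tilde y_i+O(1/L),\qquad\tilde y_{i+1}=\tilde y_i+2z_i+O(1/L).
\]
By induction, uniformly for $\alpha$ near $\pi/m$,
\[
\tilde y_i=-\cos((i-\tfrac12)\alpha)+O(1/L),\qquad z_i=\sin(\alpha/2)\sin(i\alpha)+O(1/L).
\]
So $z_1,\ldots,z_{m-1}$ are indeed bounded below. By continuity, $z_m=0$ for some $\alpha=\pi/m+O(1/L)$. For this $\alpha$ the last sheet closes up with a horizontal disc, and \eqref{eq:model} holds.

In both cases $M^\tau$ is connected. It is embedded, because the sheets are ordered and each neck stays between the heights of its boundary circles. Also $\chi(M^\tau)=m\chi(S)-2(j-1)$, and the area tends to $m\h^2(S)$ as $\tau\to0$.

\medskip
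\fbox{Step 2: the index is at most $j$.}\ Given a normal variation, let $w=(w_1,\ldots,w_m)$ be the corresponding vertical displacements of the sheets over $\Omega$, and let $\|w\|$ be the $H^1(\Omega)$ norm. The form $Q$ is the sum of the forms $Q_{\tau_\cC}$ and of the nonparametric second variations of the sheets and of the horizontal discs. This is clear for variations vanishing near the waists. It then holds in general, since both sides come from differential operators with smooth coefficients. The horizontal discs contribute nonnegatively.

Define
\[
B(w,w)=\sum_i\int_\Omega(\phi^2|\nabla w_i|^2+Vw_i^2)+2\pi\sum_\cC\frac{\tau_\cC}{G(\tau_\cC)}[w]_\cC^2 .
\]
By Lemma \ref{lem:neck} and \eqref{eq:gap}, on a subspace of codimension at most $j-1$ we have
\begin{equation}\label{eq:Qlow}
Q\geq B(w,w)+\frac c{L^2}\sum_\cC[w]_\cC^2-C\tau\|w\|^2 .
\end{equation}
It suffices to find a hyperplane of $H^1(\Omega)^m$ on which the right-hand side is nonnegative.

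Let $\mathcal K$ be the codimension two subspace of those $w$ whose vector of means $\xi\in\R^m$ is orthogonal to $\mathbf 1$ and $y$. The Dirichlet term in $B$ is at least $c\|w-\xi\|^2$, by the Poincar\'e inequality. The remaining terms, multiplied by $L$, make up a uniformly bounded form on $H^1$. By \eqref{eq:model}, its restriction to constant vectors $\xi$ converges to $\pi n(P(\xi)-\mu_2|\xi|^2)$. This is at least $c|\xi|^2$ when $\xi\perp\mathbf 1,y$. Absorbing the cross terms, we get
\begin{equation}\label{eq:K}
B(w,w)\geq\frac cL\|w\|^2\qquad\text{for }w\in\mathcal K .
\end{equation}

Next, multiply the minimal surface equation for $u_i$ by $w_i$, integrate over $\Omega$, and sum over $i$. The boundary fluxes give
\[
\sum_i\int_\Omega(\phi^2\nabla u_i\cdot\nabla w_i+Vu_iw_i)+2\pi\sum_\cC\tau_\cC[w]_\cC=O(\tau^3L)\|w\| .
\]
Since $[u]_\cC=G(\tau_\cC)$, the function $\hat u=(u_1,\ldots,u_m)/(\tau L)$ satisfies $|B(\hat u,w)|\leq C\tau\|w\|$ for all $w$. Furthermore $\hat u\to y$ in $C^1$, so $\hat u\notin\mathcal K$ and $[\hat u]_\cC\geq c$.

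Let $w=\lambda\hat u+w'$ with $w'\in\mathcal K$. By \eqref{eq:K}, the right-hand side of \eqref{eq:Qlow} is at least
\[
\frac cL\|w'\|^2+\frac1{L^2}\big(c\lambda^2-C\|w'\|^2\big)-C\tau(\lambda^2+\|w'\|^2),
\]
which is nonnegative for small $\tau$. So $\R\hat u\oplus\mathcal K$ is the required hyperplane.

\medskip
\fbox{Step 3: a single metric.}\ Replace $g_*$ by $g_0$ on $\{|t|\leq1/2\}$, interpolating back to $g_*$ in $\{1/2<|t|<3/4\}$. For $k\geq2$, choose a cut-off function $\zeta_k(t)$ that equals one near $t_k=2^{-k}$ and is supported in $\{|t-t_k|<2^{-k-2}\}$. These slabs are pairwise disjoint. In the $k$-th slab, multiply the metric by
\[
1+\tfrac12\zeta_k(t)V(x)\big((t-t_k)^2-\omega(x)\big),
\]
where $V$ and $\omega$ come from Step 1 with a parameter $\tau=\tau(k)\leq2^{-k}$.

Given $\varepsilon>0$, take $\tau(k)$ so small that this factor is within $\varepsilon2^{-k}$ of $1$ in $C^k$ (and in any further prescribed $C^l$ norm). We also require that the translate $M_k$ of $M^{\tau(k)}$ by $t_k$ lies in the interior of $\{\zeta_k=1\}$. The resulting metric is smooth, and is as close to $g_*$ as we wish. In it, the surfaces $M_k$ are minimal, have index at most $j$, and converge to $S\times\{0\}$ with multiplicity $m$.
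\end{proof}

\begin{rmk}
Each of the $j-1$ necks gives rise to a catenoidal bubble. Hence these surfaces have index exactly $j$ for large $k$, and they attain equality in Theorem \ref{thm:struct}(1). They also show that Corollary \ref{cor:analytic} fails for smooth metrics as soon as $I\geq2$.
\end{rmk}

\end{document}
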